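\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Minimum Cuts for Families Implying Frankl's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is Frankl-Complete (FC) if one of its elements lies in at least half the sets of any given union-closed family that contains it. Poonen's Theorem describes FC-families by weights that obey one inequality for each member of a large class of union-closed families. We prove that all these inequalities follow from one minimum cut condition per element. Hence FC-families on $n$ elements are recognized by a single linear program of size $2^{O(n)}$, and the integer programs in Pulaj's cutting-plane method can be dispensed with. As applications, we prove Frankl's conjecture for all union-closed families with more than $2^n/3$ subsets of an $n$-set, and we show that for fixed $k\ge 4$ the number of $k$-subsets of an $n$-set needed to force an FC-family is $\frac12\binom{n}{k-2}+O(n^{k-3})$.
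\end{abstract}

\section{Introduction}

A family of sets is \emph{union-closed} (UC) if it contains the union of any two of its members. All sets and families in this paper are finite. Frankl's conjecture asserts that a UC family with a nonempty member has an element that lies in at least half of its members. The entropy method of Gilmer~\cite{Gilmer} gives an element in a constant fraction of the members, and the constant has since been raised above $0.3828$~\cite{Jiang}. The conjecture itself is open.

Our subject is the method of \emph{local configurations}~\cite{Survey}. Write $U(\cA)$ for the union of the members of a family $\cA$. In the terminology of Vaughan~\cite{Vaughan1}, $\cA$ is \emph{Frankl-Complete} (FC) if for every UC family $\cF\supseteq\cA$ some element of $U(\cA)$ lies in at least half the members of $\cF$. Otherwise $\cA$ is \emph{Non--FC}. We do not require $\cA$ to be UC, and we note that a family with an FC subfamily is FC. Poonen~\cite{Poonen} proved that $\cA$ is FC exactly when its $n$ elements admit weights that satisfy a certain linear system. The system has one inequality for every UC family on these elements that is stable under taking unions with members of $\cA$, so its length can be doubly exponential in $n$.

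Vaughan~\cite{Vaughan2} and Morris~\cite{Morris} found weights by looking at $n$ special inequalities and then verified them by case analysis. Both asked whether these $n$ inequalities decide the matter. Pulaj~\cite{Pulaj} showed that they do not, and gave a cutting-plane algorithm for the full system. Each round of his algorithm solves an integer program in $2^n$ binary variables, and it is practical up to $n=10$. Mari\'c, Vu\v{c}kovi\'c and \v{Z}ivkovi\'c~\cite{MVZ} classified the FC-families on six elements by a verified computation.

Morris~\cite{Morris} defined $FC(k,n)$ as the least $m\le\binom nk$ such that every family of $m$ $k$-subsets of an $n$-set is FC. It exists for $n\ge 2k-2$ by a result of Gao and Yu~\cite{Gao}. Morris conjectured that $FC(3,n)=\lfloor n/2\rfloor+1$ for $n\geq 4$, which Pulaj~\cite{Pulaj3} proved with computer assistance, and that $FC(k,n)=\Theta(n^{k-2})$ for fixed $k$. Pulaj and Wood~\cite{PW} computed several further values and deduced upper bounds of order $n^k$ for $k=4,5,6$.

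In another direction, Frankl's conjecture is known for UC families that fill a large part of the power set of an $n$-set. Balla, Bollob\'as and Eccles~\cite{BBE} proved it for families of size at least $\frac23 2^n$. The best bound known to us is due to Karpas~\cite{Karpas}, who reached $(\frac12-\varepsilon)2^n$ for a small absolute constant $\varepsilon>0$.

The contributions of this paper are as follows. None of the proofs uses a computer.

\begin{itemize}
\item We show that Poonen's system is equivalent to a weighted isoperimetric condition on the link of each element (Theorem~\ref{main}). Whether a family is FC can therefore be decided by one linear program, in time $2^{O(n)}$ (Theorem~\ref{LP}).

\item We show that the questions of Vaughan and Morris have a positive answer once the $n$ inequalities may be chosen freely from an explicit list. Every Non--FC family has a certificate with exactly one inequality per element (Corollary~\ref{certificate}).

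\item We prove that for $n\ge2$ every family of more than $2^n/3$ subsets of an $n$-set is FC. In particular, UC families of this size satisfy Frankl's conjecture (Theorem~\ref{dense}).

\item We prove that for fixed $k\ge4$
\[
FC(k,n)=\frac12\binom{n}{k-2}+O(n^{k-3})
\]
(Theorem~\ref{asymptotic}). This gives Morris's conjecture together with the leading constant.\footnote{We recall, but cannot give a reference for, a recent announcement of the order of magnitude $n^{k-2}$ by way of FC sunflowers with a two-element core. We claim no priority for that idea or for the order of magnitude. The point of Theorem~\ref{asymptotic} is the constant.} We also determine exactly when $FC(k,n)$ exists (Corollary~\ref{exists}), and we obtain a short proof by hand of the known value of $FC(3,n)$.
\end{itemize}

\section{Poonen's Theorem and Down-Sets}

Let $[n]=\{1,\dots,n\}$ and let $\cP(W)$ be the power set of $W$. We abbreviate $X\cup\{y\}$ to $X+y$ and $X\setminus\{y\}$ to $X-y$, and we write small sets as strings, such as $abx$ or $123$. For a family $\cB$ put
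\[
\cB_y=\{B\in\cB : y\in B\},\qquad b_y(\cB)=2|\cB_y|-|\cB| .
\]
Call $\cB$ \emph{$\cA$-closed} if it is UC and $A\cup B\in\cB$ for all $A\in\cA$ and $B\in\cB$. Weight vectors $c$ are always nonnegative.

\begin{thrm}[Poonen~\cite{Poonen}]\label{poonen}
Let $U(\cA)=[n]$. Then $\cA$ is FC if and only if there is a nonzero weight vector $c$ such that
\begin{equation}\label{poon}
\sum_{y\in[n]}c_y\,b_y(\cB)\ge0\qquad\text{for every $\cA$-closed }\cB\subseteq\cP([n]).
\end{equation}
\end{thrm}

Poonen assumes that $\cA$ is UC and contains $\emptyset$. Replacing $\cA$ by the family of all unions of its subfamilies changes neither side of the equivalence, so the form above is the same statement.

For a function $h:\cP(W)\to\mathbb{R}_{\ge0}$ and $y\in W$, define
\[
\|h\|=\sum_{X\subseteq W}h(X),\qquad
\partial_yh=\sum_{X\subseteq W-y}\bigl(h(X)-h(X+y)\bigr)_+ ,
\]
where $t_+=\max(t,0)$. We apply $\partial_y$ to a family through its indicator function. A \emph{down-set} is a family closed under taking subsets. For a down-set $\cD$, the number $\partial_y\cD=|\cD|-2|\cD_y|$ counts the edges of the cube that leave $\cD$ in direction $y$.

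\begin{definition}
For $\cL\subseteq\cP(W)$, let $\cI(\cL)$ be the down-set of all $X\subseteq W$ that contain no member of $\cL$. Put
\[
\phi(\cL,c)=\min_{\cD}\ \frac1{|\cD|}\sum_{y\in W}c_y\,\partial_y\cD ,
\]
where $\cD$ runs over the nonempty down-sets contained in $\cI(\cL)$. If $\emptyset\in\cL$, then $\phi(\cL,c)=\infty$.
\end{definition}

\begin{definition}
Let $\cA\subseteq\cP(V)$. The \emph{link} of $v\in V$ is $\cL_v=\{A-v : A\in\cA_v\}\subseteq\cP(V-v)$. A weight vector $c$ on $V$ is \emph{admissible} for $\cA$ if
\[
c_v\le\phi(\cL_v,c)\qquad\text{for all }v\in V.
\]
\end{definition}

We first collect the rules for computing with $\phi$.

\begin{prop}\label{rules}
\leavevmode
\begin{enumerate}
\item The value $\phi(\cL,c)$ does not depend on the choice of $W\supseteq U(\cL)$ or on the weights outside $U(\cL)$. It is nondecreasing in $\cL$ and in $c$.
\item We have $\phi(\cL\cup\cL',c+c')\ge\phi(\cL,c)+\phi(\cL',c')$. In particular, if $U(\cL)$ and $U(\cL')$ are disjoint, then $\phi(\cL\cup\cL',c)\ge\phi(\cL,c)+\phi(\cL',c)$.
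\item Let $c$ vanish on a set $E$ disjoint from $U(\cL')$. If each member of $\cL$ meets $E$ or contains a member of $\cL'$, then $\phi(\cL,c)\le\phi(\cL',c)$.
\item If $c_y\ge1$ for all $y\in P$, then $\phi(\{P\},c)\ge2^{-|P|}$. Moreover $\phi(\{a\},c)=c_a$ for the family with the single member $\{a\}$, and
\begin{align}
\phi(\{ab\},c)&=\min\Bigl\{c_a,\ c_b,\ \tfrac{c_a+c_b}3\Bigr\},\label{edge}\\
\phi(\{ax,ay\},c)&=\min\Bigl\{c_a,\ c_x+c_y,\ \tfrac{3c_a+c_x+c_y}5,\ \tfrac{c_a+c_x}3+c_y,\ \tfrac{c_a+c_y}3+c_x\Bigr\}.\label{path}
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $W_0=U(\cL)$. Fixing the part of a set outside $W_0$ splits a down-set in $\cI(\cL)$ into down-sets of $\cP(W_0)$ that lie in $\cI(\cL)$. So the minimum over $W$ is at least the minimum over $W_0$. Conversely, the product of a down-set of $\cP(W_0)$ with $\cP(W\setminus W_0)$ has the same ratio as that down-set. Monotonicity is clear.

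(2) A down-set in $\cI(\cL\cup\cL')$ lies in both $\cI(\cL)$ and $\cI(\cL')$, and its ratio is linear in the weights.

(3) Take a down-set of $\cP(W\setminus E)$ that attains $\phi(\cL',c)$. It lies in $\cI(\cL)$, and its additional boundary in $\cP(W)$ has weight zero.

(4) A nonempty proper down-set of $\cP(P)$ has at least one boundary edge and fewer than $2^{|P|}$ members. The formulas follow by listing down-sets. In \eqref{path}, the down-set $\{\emptyset,a,x,y\}$ gives the mean of the first two terms, and every other down-set not represented gives at least $c_a$.
\end{proof}

Although $\phi$ is defined through down-sets, it controls arbitrary functions. The contraction step in the next proof is the argument of Crandall and Tartar~\cite{CT}.

\begin{prop}\label{functions}
Let $\emptyset\notin\cL$. If $h:\cP(W)\to\mathbb{R}_{\ge0}$ vanishes outside $\cI(\cL)$, then
\[
\sum_{y\in W}c_y\,\partial_yh\ \ge\ \phi(\cL,c)\,\|h\| .
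\]
\end{prop}

\begin{proof}
Consider the functions $g\ge0$ that vanish outside $\cI(\cL)$ and satisfy $\|g\|=\|h\|$ and $\partial_yg\le\partial_yh$ for all $y$. They form a nonempty compact set. Choose $g$ in this set with $\sum_Xg(X)^2$ minimal. We claim that $g(X)\ge g(X+i)$ for all $X$ and $i$.

For $p=(p_0,p_1)$ with mean $\bar p$, put $Rp=(\max(p_0,\bar p),\min(p_1,\bar p))$. Thus $R$ averages an increasing pair and fixes any other pair. It preserves the sum of the coordinates and the coordinatewise order. If $p\vee q$ denotes the coordinatewise maximum, it follows that
\begin{equation}\label{contract}
\sum_{j}(Rp-Rq)_{j,+}\le\sum_j\bigl(R(p\vee q)-Rq\bigr)_j=\sum_j(p\vee q-q)_j=\sum_j(p-q)_{j,+}.
\end{equation}
Fix $i$ and apply $R$ to every pair $(g(X),g(X+i))$ with $i\notin X$. This preserves $\|g\|$ and $\partial_ig$. The support stays inside $\cI(\cL)$, because $\cI(\cL)$ is a down-set. For $y\ne i$, applying \eqref{contract} to each square with directions $i$ and $y$ shows that $\partial_yg$ does not increase. If some pair were increasing, the sum of squares would drop. This proves the claim.

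The families $\cD_t=\{X:g(X)>t\}$, $t\ge0$, are therefore down-sets in $\cI(\cL)$. Since $\|g\|=\int_0^\infty|\cD_t|\,dt$ and $\partial_yg=\int_0^\infty\partial_y\cD_t\,dt$, the definition of $\phi$ gives the inequality for $g$, and hence for $h$.
\end{proof}

\subsection{One Condition for Each Element}

For a family $\cB\subseteq\cP([n])$ and $y\in[n]$, let
\[
g_y=|\{B\in\cB: y\in B,\ B-y\notin\cB\}|,\qquad
\ell_y=|\{S\in\cB: y\notin S,\ S+y\notin\cB\}| .
\]
Pairing the sets that differ only in $y$ gives $b_y(\cB)=g_y-\ell_y$. These edge counts also underlie the work of Karpas~\cite{Karpas}.

The next proposition is the main step of the paper. Its proof partitions the cube according to the largest member of $\cB$ below a given set. This partition, and the fact that its classes shrink as the member grows, have been used before, for instance by Nagel~\cite{Nagel}.

\begin{prop}\label{key}
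Let $\cA,\cB\subseteq\cP([n])$ with $\cB$ being $\cA$-closed. There are functions $h_v:\cP([n]-v)\to\mathbb{R}_{\ge0}$, $v\in[n]$, such that $h_v$ vanishes outside $\cI(\cL_v)$ and
\[
\|h_v\|=\ell_v\quad\text{for all }v,\qquad\qquad
\sum_{v\ne y}\partial_yh_v\le g_y\quad\text{for all }y .
\]
\end{prop}

\begin{proof}
If $Z\subseteq[n]$ contains a member of $\cB$, let $Z^\circ$ be the largest such member. It exists because $\cB$ is UC. Otherwise $Z^\circ$ is undefined. The map $Z\mapsto Z^\circ$ is monotone. For $S\in\cB$ put
\[
\Delta(S)=\{F\subseteq[n]\setminus S : (S\cup F)^\circ=S\},\qquad
N_v(S)=|\{F\in\Delta(S): v\in F\}| .
\]
The family $\Delta(S)$ is a down-set, so $N_v(S)>0$ if and only if $v\notin S$ and $S+v\notin\cB$. Further,
\begin{equation}\label{shrink}
S\subseteq T\text{ in }\cB\quad\Longrightarrow\quad\Delta(T)\subseteq\Delta(S).
\end{equation}
Indeed, for $F\in\Delta(T)$ we have $(S\cup F)^\circ\subseteq(T\cup F)^\circ\cap(S\cup F)=S$.

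For $X\subseteq[n]-v$ and $Z=X+v$, define
\[
h_v(X)=
\begin{cases}
1/N_v(Z^\circ)&\text{if $Z^\circ$ is defined and $v\notin Z^\circ$},\\
0&\text{otherwise}.
\end{cases}
\]
Each $S\in\cB$ with $N_v(S)>0$ equals $Z^\circ$ for exactly $N_v(S)$ sets $Z\ni v$. Hence $\|h_v\|=\ell_v$. Suppose that $v\in A\subseteq Z$ for some $A\in\cA$ and that $Z^\circ$ is defined. Then $Z^\circ\cup A\in\cB$, so $v\in Z^\circ$. Hence $h_v$ vanishes outside $\cI(\cL_v)$.

Now fix $y$. Consider $v\neq y$ and $X\subseteq[n]\setminus\{v,y\}$ with $h_v(X)>h_v(X+y)$. Put
\[
Z=X+v,\qquad S=Z^\circ,\qquad B=(Z+y)^\circ ,
\]
so that $v\notin S$ and $S\subseteq B$. If $v\notin B$, then \eqref{shrink} gives $0<N_v(B)\le N_v(S)$ and thus $h_v(X+y)\ge h_v(X)$. Therefore $v\in B$, and the pair $(v,X)$ contributes exactly $1/N_v(S)$ to $\sum_v\partial_yh_v$. Since $B\ne S$, we have $y\in B$. From $S\subseteq B-y\subseteq Z$ we get $S=(B-y)^\circ$. The set
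\[
D=(B-y)\setminus S
\]
contains $v$, so $B-y\notin\cB$. Thus $B$ is one of the $g_y$ sets counted above, and both $S$ and $D$ are determined by $B$ and $y$.

It remains to show that the pairs $(v,X)$ that lead to a given $B$ contribute at most $1$ in total. There are at most $|D|$ choices of $v$. For each of them there are at most $|\Delta(B)|$ choices of $X$, because $(Z+y)\setminus B\in\Delta(B)$. On the other hand, for $E\subseteq D$ and $F\in\Delta(B)$ we have
\[
(S\cup E\cup F)^\circ\subseteq(B\cup F)^\circ\cap(S\cup E\cup F)=S\cup E\subseteq B-y .
\]
The left side is a member of $\cB$ between $S$ and $B-y$, so it equals $S$. Hence $E\cup F\in\Delta(S)$. Letting $E$ run over the subsets of $D$ that contain $v$, we obtain
\[
N_v(S)\ge2^{|D|-1}\,|\Delta(B)| .
\]
The total contribution is thus at most $|D|\,2^{1-|D|}\le1$.
\end{proof}

\begin{thrm}\label{main}
Let $\cA\subseteq\cP([n])$. A weight vector satisfies Poonen's inequalities \eqref{poon} if and only if it is admissible for $\cA$. Consequently, $\cA$ is FC if and only if it has a nonzero admissible weight vector.
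\end{thrm}

\begin{proof}
For $v\in[n]$ and a nonempty down-set $\cD\subseteq\cI(\cL_v)$, let
\[
\cB(v,\cD)=\cP([n])\setminus\{X+v : X\in\cD\}.
\]
If $S\cup T=X+v$ with $X\in\cD$ and, say, $v\in S$, then $S-v\in\cD$. Hence $\cB(v,\cD)$ is UC. It contains $\cA$, so it is $\cA$-closed. We have $b_v(\cB(v,\cD))=-|\cD|$ and $b_y(\cB(v,\cD))=\partial_y\cD$ for $y\ne v$. Poonen's inequality for this family therefore reads
\begin{equation}\label{cut}
c_v\,|\cD|\le\sum_{y\ne v}c_y\,\partial_y\cD .
\end{equation}
So \eqref{poon} implies that $c$ is admissible.

Conversely, let $c$ be admissible and let $\cB$ be $\cA$-closed. By Propositions~\ref{functions} and~\ref{key},
\[
\sum_vc_v\ell_v=\sum_vc_v\|h_v\|\le\sum_v\sum_{y\ne v}c_y\,\partial_yh_v\le\sum_yc_yg_y ,
\]
which is \eqref{poon}. (If $\{v\}\in\cA$, then $h_v=0$ and the term for $v$ is zero.)

The last assertion follows from Theorem~\ref{poonen}. Elements outside $U(\cA)$ do not matter: their links are empty, so admissibility forces their weights to be zero.
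\end{proof}

\subsection{A Linear Program for Poonen's Theorem}

Put $W_v=U(\cL_v)$, and let $\cI_v$ be $\cI(\cL_v)$ formed inside $\cP(W_v)$. Let $LP(\cA)$ be the following system. Its variables are $c_1,\dots,c_n\ge0$ and $x^v_{X,y}$ for $v\in[n]$, $X\in\cI_v$ and $y\in W_v\setminus X$.
\begin{align*}
&\sum_{v\in[n]}c_v=1,\\
&\sum_{y\in W_v\setminus X}x^v_{X,y}-\sum_{y\in X}x^v_{X-y,y}=c_v&&\text{for all }v\in[n],\ X\in\cI_v,\\
&0\le x^v_{X,y}\le c_y&&\text{for all }v,X,y .
\end{align*}

\begin{thrm}\label{LP}
The vectors $c$ that extend to a solution of $LP(\cA)$ are exactly the solutions of \eqref{poon} with sum one. Whether $\cA$ is FC can be decided in time polynomial in $n$, $|\cA|$ and $2^d$, where $d=\max_v|W_v|\le n-1$.
\end{thrm}

\begin{proof}
Fix $c$ and $v$. Build a network with an arc of capacity $c_v$ from a source to each $X\in\cI_v$, and an arc of capacity $c_y$ from $X$ to $X+y$. All sets outside $\cI_v$ are merged into a sink. The constraints for $v$ ask for a flow that saturates the source arcs. By the max-flow min-cut theorem, such a flow exists if and only if
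\[
c_v|\cE|\le\sum_{y\in W_v}c_y\,\partial_y\cE\qquad\text{for all }\cE\subseteq\cI_v .
\]
By Proposition~\ref{functions} this is equivalent to $c_v\le\phi(\cL_v,c)$. Now apply Theorem~\ref{main}. The system has $O(n(d+1)2^d)$ variables and constraints, with coefficients in $\{0,\pm1\}$, and linear programming takes polynomial time~\cite{Khachiyan}.
\end{proof}

In particular, the running time is always $2^{O(n)}$. It is polynomial in $n$ when every element shares a member of $\cA$ with $O(\log n)$ others. The proof also shows that the separation problem, which is solved in~\cite{Pulaj} by an integer program, amounts to $n$ minimum cut computations.

\section{Relaxation Questions}

The $n$ inequalities used by Vaughan and Morris are the inequalities \eqref{cut} with $\cD=\cI(\cL_v)$. This choice of down-sets is not always the right one, but a right choice always exists.

\begin{cor}\label{certificate}
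A family $\cA\subseteq\cP([n])$ is Non--FC if and only if one can choose, for each $v\in[n]$, one nonempty down-set $\cD\subseteq\cI(\cL_v)$ so that the resulting $n$ inequalities \eqref{cut} have no nonzero nonnegative solution.
\end{cor}

\begin{proof}
Sufficiency is contained in Theorem~\ref{main}. Let $\cA$ be Non--FC. By Theorem~\ref{main} and Farkas' Lemma, some nonnegative combination of the vectors $(b_y(\cB(v,\cD)))_{y\in[n]}$ is negative in every coordinate. By Carath\'eodory's theorem for cones, at most $n$ of the vectors are needed. The vector belonging to $(v,\cD)$ is negative only in coordinate $v$, so each $v$ occurs exactly once.
\end{proof}

This accounts for the counterexample in~\cite{Pulaj}, which is generated by $23467$, $1234$, $1346$, $567$ and $347$. A generator that contains one of $3,4$ contains both, and also one of $1,7$. Proposition~\ref{rules} gives $5c_3\le3c_4+c_1+c_7$ and $5c_4\le3c_3+c_1+c_7$. Their sum is $c_3+c_4\le c_1+c_7$, the extra inequality that was found there by integer programming.

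For complete uniform families, the choice $\cD=\cI(\cL_v)$ is the right one.

\begin{cor}\label{exists}
For $2\le k\le n$, the number $FC(k,n)$ exists if and only if
\[
(k-1)\binom{n-1}{k-1}\ \ge\ \sum_{j=0}^{k-2}\binom{n-1}{j}.
\]
\end{cor}

\begin{proof}
The number exists if and only if the family of all $k$-subsets of $[n]$ is FC. Averaging over permutations, as in~\cite{PW}, we need only test the all-one vector $\mathbf 1$. Here $\cI(\cL_v)$ consists of the sets of size at most $k-2$ in an $(n-1)$-set. The ratio of a down-set $\cD$ is $n-1$ minus twice the average size of its members. The proportion of $j$-sets that belong to $\cD$ is nonincreasing in $j$, so this average is largest for $\cD=\cI(\cL_v)$. The two sides of the stated inequality are the boundary and the size of that down-set.
\end{proof}

\section{Dense Families}

We use the edge-isoperimetric theorem for the cube~\cite{Harper,Hart}. It says that, among families of $s$ subsets of $[m]$, the first $s$ sets in the binary order have the fewest boundary edges. Denote this minimum by $e_m(s)$. Complementation and the form of the binary order give
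\[
e_m(s)=e_m(2^m-s),\qquad e_m(s)=s+e_{m-1}(s)\quad\text{for } s\le2^{m-1}.
\]
The following consequence is the source of the constant $2/3$ in~\cite{BBE}. We include a proof.

\begin{prop}\label{iso}
If $0\le s\le\frac23\,2^m$, then $e_m(s)\ge s$.
\end{prop}

\begin{proof}
We use induction on $m$. The claim is clear for $s\le2^{m-1}$. Otherwise write $s=2^{m-1}+u$ with $1\le u\le\frac23\,2^{m-2}$, and put $r=2^{m-1}-u$. Then
\[
e_m(s)=e_m(r)=r+e_{m-1}(r)=r+e_{m-1}(u)=r+u+e_{m-2}(u)\ge r+2u=s.\qedhere
\]
\end{proof}

\begin{thrm}\label{dense}
Let $n\ge2$. Every family $\cA\subseteq\cP([n])$ with $|\cA|>2^n/3$ is FC. In particular, Frankl's conjecture holds for every UC family $\cF\subseteq\cP([n])$ with $|\cF|>2^n/3$.
\end{thrm}

\begin{proof}
Let $\cA$ be Non--FC, and let $W\subseteq[n]$ have size $j\ge1$. The family $\cA\cap\cP(W)$ is Non--FC, so by Theorem~\ref{main} the all-one vector on $W$ is not admissible for it. Hence there are $v\in W$ and a down-set $\cD\subseteq\cP(W-v)$ such that $\sum_y\partial_y\cD<|\cD|$ and $X+v\notin\cA$ for all $X\in\cD$. Proposition~\ref{iso} gives $|\cD|>\frac23\,2^{j-1}$. So $v$ lies in fewer than $2^{j-1}/3$ members of $\cA\cap\cP(W)$, that is, in at most $(2^{j-1}-1)/3$ of them.

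Start from $W=[n]$ and remove such an element $v$ repeatedly. Allowing for the empty set, we obtain
\[
|\cA|\le1+\sum_{j=1}^n\frac{2^{j-1}-1}3=\frac{2^n+2-n}3\le\frac{2^n}3 .
\]
For the second assertion, take $\cA=\cF$.
\end{proof}

\section{Generators of Size Three}

The next section needs FC-families of small sets whose weights are all comparable.

\begin{definition}
A \emph{seed} is a nonempty family $\cS$ of sets of size one, two or three such that every element lies in at most three members, and $\cS$ has an admissible weight vector on $U(\cS)$ with all entries in $[2,4]$.
\end{definition}

Admissibility is invariant under scaling, so it is enough to find positive admissible weights that are within a factor two of each other. A single $1$-set or $2$-set forms a seed. That the families in the next proposition are FC was shown by Vaughan~\cite{Vaughan3} for (1) and by Pulaj~\cite{Pulaj3} for (2). The control of the weights is what we add.

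\begin{prop}\label{triples}
\leavevmode
\begin{enumerate}
\item Any three $3$-sets with a common element form a seed.
\item Every family $\cT$ of $3$-sets with $2|\cT|>|U(\cT)|$ contains a seed.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The link of the common element is one of the five graphs with three edges and no isolated vertex. Weights for the five cases are checked in the Appendix.

(2) We may assume that $\cT$ is minimal with the stated property. By (1) we may assume that each element lies in at most two members. Call an element of degree one a \emph{leaf}. No member has two leaves, since deleting it would preserve the inequality. For the same reason there are no members $abx,aby$ in which both $x$ and $y$ are leaves.

Call a pair $ab$ \emph{double} if it lies in two members $abx,aby$. These are then the only members through $a$ or $b$. Moreover $x$ lies in no double pair. Indeed, such a pair would be $ax$ or $bx$, and so would lie in $aby$. The same holds for $y$. Call the double pair \emph{pendant} if one of $x,y$ is a leaf.

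Give weight $9$ to the elements of pendant pairs and weight $6$ to the leaves attached to them. Give weight $8$ to all other leaves and weight $12$ to all remaining elements. Every member then has one of the weight patterns
\[
(9,9,6),\qquad(9,9,12),\qquad(12,12,8),\qquad(12,12,12).
\]
We check that these weights are admissible.

For a leaf, \eqref{edge} gives the value $6$ on a pair with weights $(9,9)$ and the value $8$ on a pair with weights $(12,12)$, as required.

An element of weight $9$ has link $\{bx,by\}$ with $(c_b,c_x,c_y)=(9,12,6)$. Then \eqref{path} gives the value $9$.

An element $a$ of weight $12$ has degree two. Suppose that its link consists of two disjoint pairs. Each has weights $(9,9)$, $(12,8)$ or $(12,12)$ and so has value at least $6$ by \eqref{edge}. The total is at least $12$ by Proposition~\ref{rules}(2). Otherwise the link is $\{bx,by\}$, where $ab$ is double and not pendant. Then $b$, $x$ and $y$ all have weight $12$, and \eqref{path} gives the value $12$.

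Hence $\cT$ is a seed.
\end{proof}

Seeds are FC by Theorem~\ref{main}. Together with Morris's lower bound~\cite{Morris}, this proves again that $FC(3,n)=\lfloor n/2\rfloor+1$ for $n\ge4$.

\section{Generators of Size $k$}

Throughout this section $k\ge4$ is fixed, $m=2^{k+5}$, and implied constants depend only on $k$. The largest size of a Non--FC family of $k$-subsets of $[n]$ is $FC(k,n)-1$.

\subsection{A Large Non--FC Family}

The construction is built on disjoint copies of $\{123,124\}$, a family that Morris~\cite{Morris} showed to be Non--FC. We claim no novelty for this half of the argument.

\begin{prop}\label{lower}
For $n\ge4$ there is a Non--FC family of at least $\frac12\binom{n-3}{k-2}$ $k$-subsets of $[n]$.
\end{prop}

\begin{proof}
For $1\le j\le\lfloor n/4\rfloor$, write the block $Q_j=\{4j-3,\dots,4j\}$ as $\{a_j,b_j,x_j,y_j\}$. Let $\cA$ consist of all sets $T\cup P$, where $T$ is $a_jb_jx_j$ or $a_jb_jy_j$ for some $j$, and $P$ is a $(k-3)$-subset of $\{4j+1,\dots,n\}$. Then
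\[
|\cA|=2\sum_j\binom{n-4j}{k-3}\ge\frac12\sum_{i=0}^{n-4}\binom{i}{k-3}=\frac12\binom{n-3}{k-2}.
\]

Let $c$ be admissible, and suppose that it vanishes on $E=Q_1\cup\dots\cup Q_{j-1}$. A member of $\cA$ that meets $Q_j=\{a,b,x,y\}$ either meets $E$ or contains $abx$ or $aby$. Proposition~\ref{rules}(3) and (4) give
\[
5c_a\le3c_b+c_x+c_y,\quad 5c_b\le3c_a+c_x+c_y,\quad 3c_x\le c_a+c_b,\quad 3c_y\le c_a+c_b .
\]
Hence $c_a+c_b\le c_x+c_y\le\frac23(c_a+c_b)$, and $c$ vanishes on $Q_j$. By induction it vanishes on all blocks. Every member meets a block, so Proposition~\ref{rules}(3) with $\cL'=\emptyset$ shows that $c$ vanishes on the remaining elements too. By Theorem~\ref{main}, $\cA$ is Non--FC.
\end{proof}

\subsection{Kernels and the Upper Bound}

We use the sunflower method of Deza, Erd\H{o}s and Frankl~\cite{DEF}.

\begin{definition}
Let $\cH$ be a family of $k$-sets. A set $K$ with $1\le|K|\le3$ is a \emph{kernel} of $\cH$ if there are $m$ members of $\cH$ any two of which intersect exactly in $K$. The parts of these members outside $K$ are its \emph{petals}. An element is \emph{seeded} in $\cH$ if it lies in $U(\cS)$ for some seed $\cS$ that consists of kernels of $\cH$. It is \emph{good} if it is seeded, or if it lies in a $3$-element kernel that contains a seeded element.
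\end{definition}

\begin{prop}\label{good}
If $\cH$ is nonempty and every element of $U(\cH)$ is good, then $\cH$ is FC.
\end{prop}

\begin{proof}
For each seed $\cS$ of kernels, fix admissible weights $c^{\cS}$ in $[2,4]$. For a seeded element $v$, let $c_v$ be the largest of the numbers $c^{\cS}_v$. For every other $v\in U(\cH)$, let $c_v=1$. Thus $1\le c_v\le4$. We show that $c$ is admissible for $\cH$.

Fix $v$. There is a family $\cK$ of at most three sets not containing $v$ such that $K+v$ is a kernel for each $K\in\cK$, and
\[
\phi(\cK,c)\ge c_v .
\]
If $v$ is seeded, take its link in a seed that attains $c_v$. Otherwise take $\cK=\{ab\}$, where $vab$ is a kernel and $a$ is seeded. Then $c_a\ge2$ and $c_b\ge1$, and \eqref{edge} applies. Put $W=U(\cK)$, so that $|W|\le6$.

Let $\cD\subseteq\cI(\cL_v)$ be a down-set, where $\cL_v$ is the link in $\cH$. Put $\cD'=\cD\cap\cI(\cK)$ and $\cD''=\cD\setminus\cD'$. An edge in direction $y$ that leaves $\cD'$ either leaves $\cD$ or ends in $\cD''$. Hence $\partial_y\cD\ge\partial_y\cD'-|\cD''|$. Since $\phi(\cK,c)$ depends only on the weights in $W$, we get
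\begin{equation}\label{inside}
\sum_{y\in W}c_y\,\partial_y\cD\ \ge\ c_v|\cD'|-24|\cD''| .
\end{equation}

Now let $R\subseteq W$ contain some $K\in\cK$. At least $m-6$ petals of $K+v$ avoid $W$, and they are pairwise disjoint. No member of the down-set
\[
\{X\setminus W : X\in\cD,\ X\cap W=R\}
\]
contains one of these petals. By Proposition~\ref{rules}(2) and (4), its weighted boundary is at least $(m-6)2^{-k}\ge28$ times its size. Summing over $R$ gives
\begin{equation}\label{outside}
\sum_{y\notin W+v}c_y\,\partial_y\cD\ \ge\ 28|\cD''| .
\end{equation}
The right sides of \eqref{inside} and \eqref{outside} add up to $c_v|\cD'|+4|\cD''|\ge c_v|\cD|$. So $c$ is admissible, and Theorem~\ref{main} applies.
\end{proof}

\begin{prop}\label{unseeded}
Let $\cH$ be a family of $k$-subsets of $[n]$, and let $w$ not be seeded in $\cH$. Then $w$ lies in at most two $3$-element kernels, and all but $O(n^{k-4})$ members of $\cH_w$ contain one of them.
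\end{prop}

\begin{proof}
The first claim follows from Proposition~\ref{triples}(1). Also, $w$ lies in no kernel of size one or two, since such a kernel is a seed.

Suppose that a set $K$ with $1\le|K|\le3$ is not a kernel. Take a maximal collection of members that contain $K$ and are pairwise disjoint outside $K$. The union of their parts outside $K$ has at most $km$ elements, and it meets every member that contains $K$.

Apply this to $\{w\}$, then to the resulting pairs, and then to those resulting triples that are not kernels. We find that each member of $\cH_w$ contains a $3$-element kernel through $w$ or one of at most $(km)^3$ fixed $4$-sets.
\end{proof}

\begin{thrm}\label{asymptotic}
For every fixed $k\ge4$,
\[
FC(k,n)=\frac12\binom{n}{k-2}+O(n^{k-3}).
\]
\end{thrm}

\begin{proof}
Proposition~\ref{lower} gives the lower bound. For the upper bound, let $\cA$ be a Non--FC family of $k$-subsets of $[n]$, and put $\cH^1=\cA$. As long as $\cH^t$ is nonempty, it is Non--FC, so by Proposition~\ref{good} some $v_t\in U(\cH^t)$ is not good in $\cH^t$. Record the $3$-element kernels of $\cH^t$ that contain $v_t$. Then delete all members containing $v_t$ to obtain $\cH^{t+1}$. The process ends after at most $n$ steps.

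Let $T_1,\dots,T_r$ be the recorded triples in order, with $T_s$ recorded at step $t(s)$. They are distinct, because $v_t$ lies in no member after step $t$. Since $v_{t(s)}$ is not good,
\begin{equation}\label{noseed}
\text{no element of $T_s$ is seeded in $\cH^{t(s)}$.}
\end{equation}
The recorded triples contain no seed. Indeed, if $T_s$ were the earliest member of such a seed, then all its members would be kernels of $\cH^{t(s)}$, contrary to \eqref{noseed}. By Proposition~\ref{triples}, every element lies in at most two recorded triples, and
\begin{equation}\label{expand}
|T_1\cup\dots\cup T_s|\ge2s\qquad\text{for all }s .
\end{equation}

Apply Proposition~\ref{unseeded} to $v_t$ at each step. It shows that, with $O(n^{k-3})$ exceptions, each $A\in\cA$ has an index $s$ with $T_s\subseteq A$ and $A\in\cH^{t(s)}$. Fix such an $s$ for each of these members, and distinguish two cases.

First suppose that $A\setminus T_s$ is disjoint from $T_1\cup\dots\cup T_s$. By \eqref{expand}, the number of such members is at most
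\[
\sum_{1\le s\le n/2}\binom{n-2s}{k-3}\le\frac12\sum_{i=0}^{n-1}\binom{i}{k-3}=\frac12\binom{n}{k-2}.
\]

Otherwise $A\setminus T_s$ contains an element $w$ of an earlier triple. Fix $w$, and let $T_j$ be the first recorded triple that contains it. Then $A\in\cH^{t(j)}$, and $w$ is not seeded in this family by \eqref{noseed}. By Proposition~\ref{unseeded}, all but $O(n^{k-4})$ of the members in question contain one of at most two fixed triples $T\ni w$. Note that $T\ne T_s$, because $w\notin T_s$.

At most six recorded triples meet $T$. For each of them other than $T$, at most $n^{k-4}$ $k$-sets contain both it and $T$. At most $n/2$ recorded triples are disjoint from $T$. For each of these, at most $n^{k-6}$ $k$-sets contain both it and $T$, and none do if $k<6$. So each $w$ accounts for $O(n^{k-4})$ members, and the second case contributes $O(n^{k-3})$ in total.

Hence $|\cA|\le\frac12\binom n{k-2}+O(n^{k-3})$.
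\end{proof}

\section*{Conclusion}

Poonen's inequalities are all implied by those of the families $\cB(v,\cD)$, which restrict a single element. This turns the recognition of FC-families into a flow problem, and it allows proofs for infinite classes of families. It does not prove Frankl's conjecture, since a UC family can be Non--FC and still have an element in half of its members. We leave the following questions open.

\begin{itemize}
\item We have not found the best constant in Theorem~\ref{dense}. The Non--FC families $\{\emptyset,123\}$ and $\{\emptyset,123,124,1234\}$ show that a constant valid for all $n\geq 2$ cannot be below $1/4$. Is every family of more than $2^{n-2}$ subsets of $[n]$ an FC-family?

\item Theorem~\ref{asymptotic} gives $FC(4,n)=n^2/4+O(n)$. What is the term of order $n^{k-3}$ in $FC(k,n)$?

\item Theorem~\ref{LP} is polynomial in the length of the incidence vector of $\cA$. What is the complexity when $\cA$ is given as a list of generators?
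\end{itemize}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{triples}(1)]
Let $1$ be the common element. The table lists the five possible families, a weight vector for each, and lower bounds for $\phi(\cL_v,c)$ in the order $v=1,2,\dots$

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Generators & Weights & Lower bounds for $\phi(\cL_v,c)$\\\hline\hline
$123,\,124,\,134$ & $1,1,1,1$ & $1,\ 1,\ 1,\ 1$\\\hline
$123,\,124,\,125$ & $3,3,2,2,2$ & $2+1,\ 2+1,\ 2,\ 2,\ 2$\\\hline
$123,\,134,\,145$ & $10,6,9,9,6$ & $5+5,\ \frac{19}3,\ 9,\ 9,\ \frac{19}3$\\\hline
$123,\,124,\,156$ & $10,8,6,6,5,5$ & $\frac{36}5+\frac{10}3,\ \frac{42}5,\ 6,\ 6,\ 5,\ 5$\\\hline
$123,\,145,\,167$ & $2,1,1,1,1,1,1$ & $\frac23+\frac23+\frac23,\ 1,\ 1,\ 1,\ 1,\ 1,\ 1$\\\hline
\end{tabular}
\end{center}

An entry with one term is \eqref{edge} or \eqref{path}, applied to the link or to a subfamily of it. The sums come from Proposition~\ref{rules}(2).

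In the second row, the link $\{23,24,25\}$ of $1$ is split into $\{23,24\}$ and $\{25\}$, which receive the shares $2$ and $1$ of the weight $c_2=3$. The link of $2$ is treated in the same way. In the third row, we use the subfamily $\{23,45\}$ of the link of $1$. In the last two rows, the link of $1$ is split into its connected components.

In each row the weights are admissible and lie within a factor two of each other.
\end{proof}

\end{document}
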